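\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ord}{ord}
\def\Q{\mathbb{Q}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\PP{\mathbb{P}^1}
\def\HH{\mathbb{H}}

\begin{document}
\title{Belyi's Theorem and the $(2,4,10)$ Triangle Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Belyi's theorem, every curve over a number field is the quotient of the upper half-plane by a subgroup of finite index in some cocompact triangle group. We show that one may always use the $(2,4,10)$ triangle group, or any other cocompact Fuchsian group of genus zero with elements of orders $4$ and $10$. The proof constructs, over the field of definition of the curve, a Belyi map whose ramification indices all lie in $\{1,2,4,5\}$.
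\end{abstract}

\maketitle

\section{Introduction}

All curves below are smooth, projective and geometrically connected. A \emph{Belyi map} is a nonconstant map to $\PP$ that is unramified outside $\{0,1,\infty\}$. Belyi \cite{Bel} proved in 1979 that every curve over $\Qbar$ has one. In terms of the upper half-plane $\HH$, his theorem and its converse read as follows.

\begin{theorem}[Belyi]
\label{Belyi}
A complex curve $C$ can be defined over $\Qbar$ if and only if $C\cong\HH/\Gamma$ for a subgroup $\Gamma$ of finite index in some cocompact triangle group $\Delta(l,m,n)$.
\end{theorem}

Here $\Gamma$ may have torsion. The orders $l,m,n$ must be multiples of the ramification indices of the corresponding Belyi map. In Belyi's construction these indices depend on the curve and are unbounded, so the triangle group changes with $C$. Say that \emph{Belyi's theorem holds for} a cocompact Fuchsian group $\Delta$ if every curve over $\Qbar$ is isomorphic to $\HH/\Gamma$ for some subgroup $\Gamma\subset\Delta$ of finite index. The case $C=\PP$ shows that such a group has genus zero, i.e., $\HH/\Delta\cong\PP$.

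\begin{problem}
\label{mp}
Determine the cocompact Fuchsian groups for which Belyi's theorem holds.
\end{problem}

The existence of one triangle group with this property is equivalent to a uniform bound for the ramification indices in Belyi's theorem. Bogomolov and Tschinkel asked for such a bound in \cite{BT1}, and in \cite{BT2} they showed how to make the branch values of a map rational while keeping its ramification under control. The question was recently answered by Buonerba \cite[Theorems A and B]{Buo}.

\begin{theorem}[Buonerba]
\label{tB}
Let $C$ be a curve over a number field $k$. Then $C$ has a Belyi map over $\Qbar$ with ramification indices in $\{1,2,3,4,6\}$, and a Belyi map over $k$ with ramification indices in $\{1,2,3,4,12\}$. In both cases all the zeros of the map have order three.
\end{theorem}

Both constructions end with an elliptic curve having an automorphism of order three, and a group to which they apply necessarily has elements of order three. As far as we know, Belyi's theorem has not been proved for any cocompact group without such elements. We give a family of such groups, by means of the following result.

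\begin{theorem}
\label{mt}
Let $C$ be a curve over a number field $k$. There is a Belyi map $f:C\to\PP$, defined over $k$, whose ramification indices above $0$ and $1$ lie in $\{1,2,4\}$ and whose ramification indices above $\infty$ lie in $\{1,2,5\}$.
\end{theorem}

In particular, the indices can be made both bounded and prime to $3$, and the bounds $6$ and $12$ of Theorem \ref{tB} can both be replaced by $5$. For Problem \ref{mp} it matters that the indices $4$ and $5$ occur in different fibers.

\begin{theorem}
\label{ft}
Belyi's theorem holds for every cocompact Fuchsian group of genus zero that contains an element of order $4$ and an element of order $10$.
\end{theorem}

The group in Theorem \ref{ft} need not be a triangle group, and its cone points may be in transcendental position. For triangle groups we obtain characterizations of the curves over $\Qbar$, such as the following.

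\begin{corollary}
\label{c1}
A complex curve can be defined over $\Qbar$ if and only if it is isomorphic to $\HH/\Gamma$ for a subgroup $\Gamma$ of finite index in $\Delta(2,4,10)$.
\end{corollary}

The proof of Theorem \ref{mt} runs as follows. A result of \cite{Buo}, which is a major part of the argument, provides a map with four rational branch values and with indices dividing $4$. It remains to pass from four branch values to three. We use a curve $V$ of genus three with two independent maps to an elliptic curve $E$ having an automorphism of order four. These maps are also taken from \cite{Buo}, where a linear combination with four simple ramification points is used to remove a fifth branch value. We choose instead the combination whose ramification is concentrated at one point, of index $5$. It descends to a Belyi map $\Phi$ of the line, in which the indices $4$ and $5$ share a fiber. Under a $2$-adic condition, which can always be arranged, $\Phi(u^2)$ is the square of a rational function, and passing to the square root turns the indices $4$ in that fiber into indices $2$.

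We stress that Problem \ref{mp} is not solved in general. Our argument does not apply to $\Delta(2,3,7)$ or to groups all of whose elliptic elements have odd order. For $\Delta(2,4,5)$ it gives the result only up to a double cover (Corollary \ref{c2}).

\section{Reduction to four branch values}

We write $e_P(f)$ for the ramification index of a map $f$ at a point $P$. Recall that $e_P(g\circ f)=e_P(f)\,e_{f(P)}(g)$. We will use the following result, which is the case $D=\emptyset$ of \cite[Proposition 1.1]{Buo}.

\begin{theorem}[Buonerba]
\label{four}
Let $C$ be a curve over a number field $k$. There exist a set $A\subset\PP(\Q)$ with four elements and a nonconstant map $F:C\to\PP$ over $k$, unramified outside $A$, such that $e_P(F)$ divides $4$ for every $P\in C(\Qbar)$.
\end{theorem}

We need the four branch values in a special position, with smaller indices above one of them. The next lemma adapts the first step of \cite[\S1.5]{Buo}.

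\begin{lemma}
\label{prep}
Let $C$ be a curve over a number field $k$. There exist $r\in\Q^*$ with $\ord_2r\neq0$ and a nonconstant map $F_1:C\to\PP$ over $k$ such that, with
\begin{equation}
\label{sdef}
s=\frac{1-r^2}{1+r^2},
\end{equation}
the following hold:
\begin{enumerate}
\item $F_1$ is unramified outside $\{0,1,-1,s\}$.
\item The indices of $F_1$ above $1$, $-1$ and $s$ divide $4$.
\item The indices of $F_1$ above $0$ divide $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ and $A$ as in Theorem \ref{four}, and choose a coordinate $t$ over $\Q$ in which $A=\{0,1,\infty,r\}$. The rational numbers $r$ and $1-r$ cannot both be $2$-adic units. Replacing $t$ by $1-t$ if necessary, we may therefore assume that $\ord_2r\neq0$. In particular $r\neq\pm1$, so that $s\neq0,\pm1$ and neither $-1$ nor $-r$ belongs to $A$.

Consider the Latt\`es map
\begin{equation*}
\Lambda(t)=\frac{r(t^2-2t+r)^2}{(t^2-2rt+r)^2}.
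\end{equation*}
Expanding, one finds
\begin{equation*}
\Lambda(t)-1=\frac{(r-1)(t^2-r)^2}{(t^2-2rt+r)^2},\qquad
\Lambda(t)-r=\frac{4r(r-1)\,t(t-1)(t-r)}{(t^2-2rt+r)^2}.
\end{equation*}
As $r\neq0,1$, the three quadratic polynomials appearing here are squarefree and pairwise coprime. So $\Lambda$ has degree $4$, and each of its fibers over $0,1,\infty$ consists of two points of index $2$. By the Riemann--Hurwitz formula there is no other ramification. Moreover $\Lambda^{-1}(r)=A$, so $F$ is unramified above the critical points of $\Lambda$. It follows that $\Lambda\circ F$ is unramified outside $A$, has all indices equal to $2$ above $0,1,\infty$, and has indices dividing $4$ above $r$.

Let $\mu(t)=(1-t^2)/(1+t^2)$ and $F_1=\mu\circ\Lambda\circ F$. The critical points of $\mu$ are $0$ and $\infty$, and $\mu$ sends $0,\infty,1,r$ to $1,-1,0,s$, respectively. This gives (1), and shows that the indices of $F_1$ above $\pm1$ equal $4$. The fibers $\mu^{-1}(s)=\{r,-r\}$ and $\mu^{-1}(0)=\{1,-1\}$ are unramified. Since $-r,-1\notin A$, the remaining assertions follow.
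\end{proof}

\section{A curve of genus three}

Throughout this section $r$ is a nonzero rational number with $\ord_2r\neq0$, and $s$ is given by \eqref{sdef}. Thus $s\neq0,\pm1$ and $1-s=r^2(1+s)$. Write $r=m/n$ with $m$ and $n$ coprime integers. Exactly one of them is even, so $m-n$ is odd.

Let $V$ be the smooth plane quartic with affine equation
\begin{equation*}
w^4=z(z-1)(z-s^2).
\end{equation*}
The function $z:V\to\PP$ is the quotient map for the automorphism $\tau(z,w)=(z,iw)$. It is totally ramified at the points $R_0,R_1,R_{s^2},R_\infty$ lying above $0,1,s^2,\infty$, and is unramified elsewhere. The differential $dz/w^3$ has no zero or pole on the affine part of $V$, because $w$ is a local parameter at the points where it vanishes. Since $V$ has genus three, we get
\begin{equation}
\label{div}
\operatorname{div}\left(\frac{dz}{w^3}\right)=4R_\infty.
\end{equation}

Let $E$ be the elliptic curve
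\begin{equation*}
y^2=x^3+(1+s)^2x,
\end{equation*}
with origin $O$ at infinity. We put $T=(0,0)$ and $\omega=dx/y$, and let $\sigma$ be the automorphism $(x,y)\mapsto(-x,iy)$.

\begin{lemma}
\label{lH}
There is a nonconstant map $H:V\to E$ over $\Q$ with the following properties:
\begin{enumerate}
\item $H\circ\tau=\sigma\circ H$.
\item $H$ has index $5$ at $R_\infty$ and is unramified at all other points.
\item $H(R_0)=H(R_\infty)=O$ and $H(R_1)=H(R_{s^2})=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[\S1.5]{Buo}, set $U=w^2/z$ and $W_\pm=w(z\pm s)/z$. Then
\begin{equation}
\label{U2}
U^2=\frac{(z-1)(z-s^2)}{z},\qquad U^2+(1\pm s)^2=\frac{(z\pm s)^2}{z},
\end{equation}
and hence $W_\pm^2=U^3+(1\pm s)^2U$. Since $1-s=r^2(1+s)$, the formulas
\begin{equation*}
H_1=(U,W_+),\qquad H_2=(U/r^2,\,W_-/r^3)
\end{equation*}
define two maps $V\to E$ over $\Q$. Using the group law of $E$, we define
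\begin{equation*}
H=mH_1-nH_2.
\end{equation*}
We have $U\circ\tau=-U$ and $W_\pm\circ\tau=iW_\pm$. So $H_1$ and $H_2$ satisfy (1), and since $\sigma$ is a group automorphism, so does $H$.

Differentiating the first identity of \eqref{U2} gives $dU=(z^2-s^2)\,dz/(2zw^2)$. Therefore
\begin{equation*}
H_1^*\omega=(z-s)\frac{dz}{2w^3},\qquad H_2^*\omega=r(z+s)\frac{dz}{2w^3}.
\end{equation*}
The pullback of an invariant differential is additive in the map, and $nr=m$. Thus
\begin{equation*}
H^*\omega=\bigl(m(z-s)-m(z+s)\bigr)\frac{dz}{2w^3}=-ms\,\frac{dz}{w^3}\neq0.
\end{equation*}
So $H$ is nonconstant. As $\omega$ has no zeros, the ramification divisor of $H$ is the divisor of $H^*\omega$, and (2) follows from \eqref{div}.

By \eqref{U2}, the function $U$ has poles at $R_0$ and $R_\infty$, and zeros at $R_1$ and $R_{s^2}$. Both $H_1$ and $H_2$ therefore send the first two points to $O$ and the last two to $T$. Since $T$ has order $2$ and $m-n$ is odd, we have $(m-n)T=T$. This proves (3).
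\end{proof}

We now descend $H$ to the projective line and extract a square root.

\begin{theorem}
\label{tG}
There is a nonconstant rational function $G\in\Q(u)$, unramified outside $\{1,-1,\infty\}$, with the following properties:
\begin{enumerate}
\item $G$ maps $1,-1,s,-s$ into $\{1,-1\}$ and is unramified at these four points. Every other point of $G^{-1}(\{1,-1\})$ has index $4$.
\item $G$ has a simple pole at $0$ and a pole of order $5$ at $\infty$. Every other pole of $G$ has order $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi:E\to\PP$ be the function
\begin{equation*}
\phi=1+\frac{x^2}{(1+s)^2}.
\end{equation*}
It is invariant under $\sigma$ and has degree $4$. It has index $4$ at $O$ and at $T$, where its values are $\infty$ and $1$. It has index $2$ at the other two points of order two, where its value is $0$. By the Riemann--Hurwitz formula it has no further ramification.

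By Lemma \ref{lH}(1), the function $\phi\circ H\in\Q(V)$ is invariant under $\tau$. Hence $\phi\circ H=\Phi(z)$ for some $\Phi\in\Q(z)$, and for all $R\in V(\Qbar)$ we have
\begin{equation}
\label{ind1}
e_{z(R)}(\Phi)\,e_R(z)=e_{H(R)}(\phi)\,e_R(H).
\end{equation}
If $R$ is one of $R_0,R_1,R_{s^2},R_\infty$, then $e_R(z)=e_{H(R)}(\phi)=4$, and \eqref{ind1} gives $e_{z(R)}(\Phi)=e_R(H)$. For any other $R$ we have $e_R(z)=e_R(H)=1$, and \eqref{ind1} gives $e_{z(R)}(\Phi)=e_{H(R)}(\phi)$. With Lemma \ref{lH}, this shows that $\Phi$ is unramified outside $\{0,1,\infty\}$ and that:
\begin{itemize}
\item Every zero of $\Phi$ has order $2$.
\item $\Phi(1)=\Phi(s^2)=1$, these two points have index $1$, and every other point of $\Phi^{-1}(1)$ has index $4$.
\item $\Phi$ has a simple pole at $0$ and a pole of order $5$ at $\infty$, and every other pole has order $4$.
\end{itemize}

Thus $0$ and $\infty$ are the only points where $\Phi$ has odd order, and we can write $\Phi(z)=czB(z)^2$ with $c\in\Q^*$ and $B\in\Q(z)$. From $\Phi(1)=1$ we see that $c$ is a square in $\Q$, so we may take $c=1$. Define $G(u)=uB(u^2)$. Then
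\begin{equation}
\label{sq}
G(u)^2=\Phi(u^2).
\end{equation}
The squaring map has index $2$ at $0$ and $\infty$ and is unramified elsewhere. Comparing indices on the two sides of \eqref{sq}, and using $G(0)=G(\infty)=\infty$, we find
\begin{equation*}
e_u(G)=
\begin{cases}
\frac12\,e_{u^2}(\Phi)&\text{if $u\notin\{0,\infty\}$ and $G(u)\in\{0,\infty\}$},\\
e_{u^2}(\Phi)&\text{otherwise}.
\end{cases}
\end{equation*}
In particular the zeros of $G$ are simple, so $G$ is unramified outside $\{1,-1,\infty\}$. Properties (1) and (2) follow from the second and third items of the list above.
\end{proof}

For example, when $r=2$ the function $G$ has degree $10$. Its indices are $4,4,1,1$ above each of $1$ and $-1$, and $5,2,2,1$ above $\infty$.

\section{Main Theorem}

We can now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{mt}]
Let $r$, $s$ and $F_1$ be as in Lemma \ref{prep}, and let $G$ be the function attached to $r$ by Theorem \ref{tG}. Set
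\begin{equation*}
f=\frac{1+G\circ F_1}{2}.
\end{equation*}
This map is defined over $k$. The branch values of $G$ lie in $\{1,-1,\infty\}$, and $G$ sends the branch values of $F_1$ into the same set. So $f$ is a Belyi map.

Let $P\in C(\Qbar)$ and $u=F_1(P)$, so that $e_P(f)=e_P(F_1)e_u(G)$. Suppose first that $f(P)\in\{0,1\}$, i.e., $G(u)=\pm1$. Note that then $u\neq0$. If $u\in\{\pm1,\pm s\}$, then $e_u(G)=1$ and $e_P(F_1)$ divides $4$. Otherwise $e_u(G)=4$ and $e_P(F_1)=1$. In either case $e_P(f)\in\{1,2,4\}$.

Suppose next that $f(P)=\infty$. Then $u\notin\{1,-1,s\}$. If $u=0$, then $e_u(G)=1$ and $e_P(F_1)$ divides $2$. Otherwise $e_P(F_1)=1$ and $e_u(G)$ is $2$ or $5$. In either case $e_P(f)\in\{1,2,5\}$.
\end{proof}

\section{Fuchsian Groups}

In this section we deduce Theorem \ref{ft} and its corollaries. Let $\Delta$ be a cocompact Fuchsian group. For $v\in\HH/\Delta$, let $\nu(v)$ be the order of the stabilizer in $\Delta$ of a point of $\HH$ above $v$. We call $\nu(v)$ the order of $v$, and call $v$ a cone point if $\nu(v)>1$. A group of genus zero has at least three cone points. The following fact is standard.

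\begin{lemma}
\label{orb}
Let $h:Y\to\HH/\Delta$ be a nonconstant map of complex curves such that $e_y(h)$ divides $\nu(h(y))$ for every $y\in Y$. Then $Y\cong\HH/\Gamma$ for a subgroup $\Gamma\subset\Delta$ of finite index, and the order of $y\in Y$ with respect to $\Gamma$ is $\nu(h(y))/e_y(h)$.
\end{lemma}

\begin{proof}
The group $\Delta$ is the quotient of the fundamental group of the complement of the cone points by the relations $\gamma_v^{\nu(v)}=1$, where $\gamma_v$ is a small loop about $v$. By hypothesis, the monodromy action of $h$ factors through this quotient. Take for $\Gamma$ the stabilizer of a sheet. The formula for the orders follows from the multiplicativity of indices in $\HH\to\HH/\Gamma\to\HH/\Delta$.
\end{proof}

We will apply this to two kinds of covers of the line by itself.

\begin{lemma}
\label{cov}
Let $a,b,c$ be distinct points of $\PP(\mathbb{C})$.
\begin{enumerate}
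\item Let $p<q$ be primes. There is a map $\PP\to\PP$ of degree $q$, unramified outside $\{a,b,c\}$ and totally ramified above $c$, whose set of indices is exactly $\{1,2\}$ above $a$ and exactly $\{1,p\}$ above $b$.
\item There is a map $\PP\to\PP$ of degree $6$, unramified outside $\{a,b,c\}$, with indices $4,1,1$ above $a$, indices $5,1$ above $b$, and indices $2,2,2$ above $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $q=dp+j$ with $d\geq1$ and $1\leq j\leq p-1$. Form a bicolored plane tree by joining $d$ black vertices of valency $p$ in a chain, through $d-1$ white vertices of valency $2$, and ending each of the remaining edges in a white leaf. There are $d(p-2)+2\geq p>j$ white leaves. To $j$ of them attach one further edge, ending in a black leaf. The resulting tree has $q$ edges. Its set of white valencies is $\{1,2\}$ and its set of black valencies is $\{1,p\}$. By Riemann's existence theorem, there is a polynomial of degree $q$ with two finite branch values, whose indices above them are the white and the black valencies (see \cite[Chapter 2]{LZ}). Composing with a M\"obius transformation gives the required map.

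For (2), the permutations $(1\,2\,3\,4)$ and $(1\,2)(3\,5)(4\,6)$ generate a transitive subgroup of $S_6$, and their product is a $5$-cycle. They define a connected cover with the stated indices. Its total ramification is $3+3+4=2\cdot6-2$, so it has genus zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ft}]
By hypothesis, $\HH/\Delta\cong\PP$ has points $a$ and $b$, possibly equal, with $4\mid\nu(a)$ and $10\mid\nu(b)$. It suffices to prove the theorem for some subgroup of finite index in $\Delta$. We use Lemma \ref{orb} at most three times to replace $\Delta$ by such a subgroup, again of genus zero.

First we arrange that $a\neq b$. If $a=b$, then $20\mid\nu(a)$. Choose two other cone points $v$ and $v'$, and primes $p\mid\nu(v)$ and $q\mid\nu(v')$, labelled so that $p\leq q$. If $p=q$, we pass to the cyclic cover of degree $p$ branched at $v$ and $v'$, which has $p\geq2$ points of order $\nu(a)$. If $p<q$, we pass to the cover of Lemma \ref{cov}(1) for the points $a,v,v'$. It has a point of order $\nu(a)$, which is divisible by $4$, and another of order $\nu(a)/2$, which is divisible by $10$.

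Next we arrange that there is a point $c\notin\{a,b\}$ of even order. Let $c$ be any third cone point. If $\nu(c)$ is odd, let $q$ be a prime dividing it and pass to the cover of Lemma \ref{cov}(1) with $p=2$. This cover has three distinct points of orders $\nu(a)$, $\nu(b)$ and $\nu(a)/2$, and the last of these is even.

Finally we pass to the cover of Lemma \ref{cov}(2). This is allowed since $4\mid\nu(a)$, $5\mid\nu(b)$ and $2\mid\nu(c)$. We obtain a group $\Delta$ of genus zero with three distinct points whose orders are divisible by $4$, $4$ and $10$. Choose an isomorphism $\HH/\Delta\cong\PP$ taking these points to $0$, $1$ and $\infty$. For any curve $C$ over $\Qbar$, the map $f$ of Theorem \ref{mt} then satisfies the hypothesis of Lemma \ref{orb}. Hence $C\cong\HH/\Gamma$ for a subgroup $\Gamma\subset\Delta$ of finite index.
\end{proof}

Corollary \ref{c1} follows at once from Theorems \ref{Belyi} and \ref{ft}. We end with a weaker statement for the $(2,4,5)$ triangle group.

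\begin{corollary}
\label{c2}
Every curve over $\Qbar$ has a cover of degree at most two that is isomorphic to $\HH/\Gamma$ for a subgroup $\Gamma$ of finite index in $\Delta(2,4,5)$.
\end{corollary}

\begin{proof}
The double cover of $\HH/\Delta(2,4,10)$ branched at the points of orders $2$ and $10$ corresponds to a subgroup $\Delta'$ of index two, which is a triangle group of type $(4,4,5)$. By Lemmas \ref{orb} and \ref{cov}(2), the group $\Delta(2,4,5)$ has a subgroup of index six of the same type. Triangle groups of the same type are conjugate, so we may assume that $\Delta'\subset\Delta(2,4,5)$. Given a curve $C$ over $\Qbar$, write $C\cong\HH/\Gamma_0$ with $\Gamma_0$ of finite index in $\Delta(2,4,10)$, and take $\Gamma=\Gamma_0\cap\Delta'$.
\end{proof}

\end{document}
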